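\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The speed of flames in the reactive Navier--Stokes--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fisher-KPP equation coupled to the incompressible Navier--Stokes equations by a buoyancy force of strength $\rho$. Bramburger and Henderson showed that fronts in a one-dimensional Burgers model move with speed at least of order $\rho^{1/3}$, and they conjectured the same exponent for the fluid system. We prove this lower bound for the full three-dimensional equations in two geometries. Between two vertical plates, every localized flame spreads with speed at least a constant times $\min\{\rho^{1/3},(\rho/\nu)^{1/2}\}$, where $\nu$ is the viscosity. The same bound holds for all fronts, including traveling waves, in a sufficiently tall horizontal channel. We also show that in $\R^d$, $d=2,3$, there is no finite spreading speed: for any $\rho>0$ the flame radius grows at least like $\rho^{1/(d+1)}t^{(d+2)/(d+1)}$. The results apply to all Leray solutions, and the constants do not depend on the viscosity or the data. Matching upper bounds remain open.
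\end{abstract}

\section{Introduction}

A flame heats the fluid that it passes through, the hot fluid rises, and the resulting flow transports the flame. The basic model of this feedback is the reactive Boussinesq system~\cite{MX}
\be\label{e.B}
\begin{split}
	T_t+u\cdot\nabla T-\Delta T&=f(T):=T(1-T),\\
	u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=\rho T\hat z,\qquad \nabla\cdot u=0.
\end{split}
\ee
Here $T\in[0,1]$ is the temperature, $u$ is the velocity, and $\hat z$ points upward. As in~\cite{BCR}, the unit of length is the laminar flame thickness, $\nu>0$ is the Prandtl number, and $\rho>0$ is the Rayleigh number. All walls are no-slip and insulated, so that $u=0$ and $\partial_nT=0$ on them. In a fluid at rest and without gravity, flames spread with speed $2$.

How much faster does a flame move when $\rho$ is large? Traveling waves of systems like~\eqref{e.B} were constructed in~\cite{BCR,CLR,LM}, and upper bounds on the burning rate were proved in~\cite{BCR,CKR,Raoofi}. The lower bounds in these works do not grow with $\rho$. One obstacle is that a horizontal flame induces no flow. In a vertical tube, for instance, the planar wave of speed $2$ is a solution for every $\rho$. Another is that the Reynolds number grows with $\rho$, so the flow cannot be computed from the temperature, and in three dimensions it is not even known to be smooth.

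Bramburger and Henderson~\cite{BH} approached the question through a one-dimensional model, in which the Navier--Stokes equations are replaced by a forced Burgers equation. They proved that its monotone traveling waves have speed at least of order $\rho^{1/3}$, uniformly in the viscosity, and that this order is attained when the viscosity is zero. They conjectured that the minimal speed for~\eqref{e.B} is also of order $\rho^{1/3}$.

The goal of this paper is to prove lower bounds for~\eqref{e.B} itself. We obtain the bound $\rho^{1/3}$, at every Prandtl number, in a vertical Hele-Shaw cell and in tall horizontal channels. We also show that, when the walls are removed, the flame accelerates forever. We do not prove the upper half of the conjecture, and our channels must have height at least of order $\rho^{1/3}$.

The proofs compare two budgets. The energy of the flow comes from lifting burnt fluid, so a slow flame supplies little of it. On the other hand, buoyancy produces momentum at a rate that does not depend on the speed. This momentum must be passed to the walls or stored in the fluid, and either costs energy. We measure the cost by testing the momentum equation against vector fields built from the temperature. No assumption is made on the shape of the flame or on the nature of the flow.

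The results are stated in Section~\ref{sec:Results}, where we also review related work. Section~\ref{sec:Local} treats localized flames and Section~\ref{sec:Channel} treats fronts in channels. Section~\ref{sec:Discussion} lists the questions that remain.

\section{Main Results}\label{sec:Results}

The domain $\Omega$ is one of
\[
	\cS=\{(x,y,z):0<y<1\},\qquad \R^d\ \ (d=2,3),\qquad \cC_H=\{(x,y,z):0<y<1,\ 0<z<H\},
\]
and $z$ is always the vertical coordinate. We call $\cS$ the cell and $\cC_H$ the channel. Set $T_\infty=\one_{\{x<0\}}$ in the channel and $T_\infty=0$ otherwise. We write $\|\cdot\|$ for the $L^2$ norm in space.

A \emph{Leray solution} is a weak solution of~\eqref{e.B} with $0\le T\le1$ such that, for every $t>0$,
\[
	T-T_\infty\in C([0,t];L^2)\cap L^\infty(0,t;L^1),\qquad \nabla T\in L^2(0,t;L^2),\qquad u\in C_w([0,t];L^2)\cap L^2(0,t;H^1_0),
\]
and
\be\label{e.energy}
	\frac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\frac12\|u_0\|^2+\rho\int_0^t\!\!\int_\Omega T\,u\cdot\hat z .
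\ee
Throughout, $\zeta$ is a fixed smooth radial cutoff that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. In the channel, the last integral in~\eqref{e.energy} means the limit as $\lambda\to\infty$ of the integral with the weight $\zeta(x/\lambda)$. The limit exists because $u\cdot\hat z=\nabla\cdot(zu)$. Leray's regularization scheme produces such solutions from any $0\le T_0\le 1$ with $T_0-T_\infty\in L^1$ and any solenoidal $u_0\in L^2$. Our theorems hold for all of them, so uniqueness and regularity play no role.

Below, $\kappa>0$ is an absolute constant and
\[
	c_{\nu,\rho}=\min\left\{\rho^{1/3},\,(\rho/\nu)^{1/2}\right\}.
\]
Note that $c_{\nu,\rho}=\rho^{1/3}$ as soon as $\rho\ge\nu^3$.

\subsection*{Localized flames}

Let $X$ denote the unbounded variables: $X=(x,z)$ in the cell, and $X$ is the position in $\R^d$. The \emph{flame radius} is the farthest distance that the level $1/3$ has reached by time $t$:
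\[
	R(t)=\inf\big\{r>0:\ T(\cdot,s)\le 1/3\text{ a.e.\ on }\{|X|>r\}\text{ for all }s\in[0,t]\big\}.
\]

\begin{thm}\label{thm:cell}
Let $\Omega=\cS$ and $\nu,\rho>0$. Every Leray solution with compactly supported $T_0\not\equiv0$ satisfies
\[
	\liminf_{t\to\infty}\frac{R(t)}{t}\ge\kappa\,c_{\nu,\rho}.
\]
\end{thm}

The following formal computation, which is not used in the proofs, explains the exponent. Since horizontal isotherms drive no flow, the slowest flames should be long and flat. A flame that advances sideways with speed $c$, while burning across its thickness at the laminar speed, has slope about $1/c$. The part of the buoyancy force that the pressure cannot absorb is then about $\rho/c$. The plates resist with a force of order at most $\nu c+c^2$, the sum of the laminar and the turbulent drag. Hence $\nu c^2+c^3\gtrsim\rho$, which is the bound above.

Without the plates there is no drag, and the momentum accumulates.

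\begin{thm}\label{thm:space}
Let $\Omega=\R^d$ with $d\in\{2,3\}$, and let $\nu,\rho>0$. Every Leray solution with compactly supported $T_0\not\equiv0$ satisfies
\[
	\liminf_{t\to\infty}\frac{R(t)}{t^{(d+2)/(d+1)}}\ge\kappa\,\rho^{1/(d+1)}.
\]
\end{thm}

Thus the radius grows at least like $\rho^{1/3}t^{4/3}$ in the plane and $\rho^{1/4}t^{5/4}$ in space. The linear spreading of the Fisher-KPP equation does not survive any amount of gravity.

\subsection*{Fronts in a horizontal channel}

In the channel we measure the speed by the bulk burning rate of~\cite{CKOR},
\[
	V=\liminf_{t\to\infty}\frac1{Ht}\int_0^t\!\!\int_\Omega f(T).
\]
If $(T,u)$ is a traveling wave, that is, a function of $(x-ct,y,z)$, then integrating the temperature equation gives $V=c$.

\begin{thm}\label{thm:channel}
Let $\nu>0$, $\rho\ge1$, and $H\ge(1+\nu^{-1})\rho^{1/3}$. Every Leray solution in $\cC_H$ satisfies
\[
	V\ge\kappa\,c_{\nu,\rho}.
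\]
In particular, every traveling wave in this class has speed $c\ge\kappa\,c_{\nu,\rho}$.
\end{thm}

The condition on $H$ says roughly that the aspect ratio of the cross-section exceeds the Reynolds number based on the gap. The constant $\kappa$ does not depend on $H$.

\subsection*{Related work}

Constantin, Kiselev, and Ryzhik~\cite{CKR} proved that fronts in a periodic vertical strip do not accelerate, with a bound on the speed that diverges with the width. Theorem~\ref{thm:space} shows that confinement is essential for such a result. For ignition nonlinearities, the burning rate lies within $C(\rho+\rho^2)$ of the laminar speed in slanted strips~\cite{BCR} and in thin tubes~\cite{Raoofi}. For the inviscid Burgers model, the constant in front of $\rho^{1/3}$ was determined by Holzer et al.~\cite{Holzer}. Accelerating autocatalytic plumes have been observed in experiments~\cite{RM}. In one dimension, Hamel and Henderson~\cite{HH} proved acceleration for a Fisher-KPP equation with a long-range nonlocal drift. Without reaction, Brandolese and Schonbek~\cite{BS} showed that a nonzero total buoyancy can make the kinetic energy grow in $\R^3$.

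We use three ideas from earlier work. The control of $\|\nabla T\|^2$ by the burning rate is from~\cite{CKOR,CKR}. Bounding the dissipation through the potential energy is familiar from horizontal convection~\cite{PY}. Testing with a field that has thin boundary layers goes back to Hopf~\cite{Hopf}, and Lemma~\ref{lem:wall} is a localized form of the bound of Constantin and Doering~\cite{CD} on turbulent friction in a channel. What we add is the construction of test fields that follow an arbitrary flame, and a summation over the doubling times of the burnt volume.

\section{Proof of Theorems~\ref{thm:cell} and~\ref{thm:space}}\label{sec:Local}

In both proofs we assume that $R(t)$ is small and bound the time that the burnt volume needs in order to double. Summing these times gives less than $t$, which is a contradiction. We set this up in \S\,\ref{sub:energy}, treat the whole space in \S\,\ref{sub:space}, and treat the cell in \S\,\ref{sub:cell}. The letter $C$ denotes absolute constants, while $C_0$ may depend on $\nu$, $\rho$, and the data.

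We first record some facts that hold in all three domains. For divergence-free test fields $\Phi$ and $I=[s_0,s_1]$, the momentum equation reads
\be\label{e.mom}
	\rho\int_I\!\int T\,\Phi\cdot\hat z=\Big[\int u\cdot\Phi\Big]_{s_0}^{s_1}-\int_I\!\int\big(u\cdot\Phi_t+(u\cdot\nabla\Phi)\cdot u-\nu\nabla u:\nabla\Phi\big).
\ee
Since $Tu$ and $\nabla T$ are square integrable, we may test the temperature equation with $wG'(T)$, where $G\in C^2([0,1])$ and $w$ is a Lipschitz function of space with bounded support. This gives
\be\label{e.chain}
	\Big[\int wG(T)\Big]_0^s=\int_0^s\!\!\int\nabla w\cdot\big(G(T)u-\nabla G(T)\big)+\int_0^s\!\!\int w\big(G'(T)f(T)-G''(T)|\nabla T|^2\big).
\ee
Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $[0,1/3]$ and $\beta=1$ on $[2/3,1]$, and let
\[
	q(s)=\int_\Omega\big(f(T)+|\nabla T|^2\big).
\]
We have $|T-\beta(T)|\le Cf(T)$, and $\beta'(T)$ vanishes unless $f(T)\ge2/9$. Hence
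\be\label{e.beta}
	\|T-\beta(T)\|_{L^1}+\|T-\beta(T)\|^2+\|\nabla\beta(T)\|_{L^1}\le Cq .
\ee

\subsection{The energy and the burnt volume}\label{sub:energy}

For the rest of this section $\Omega$ is $\cS$ or $\R^d$, and $n\in\{2,3\}$ is the dimension of the variable $X$. Let $M(s)=\int T$ be the burnt volume. Use~\eqref{e.chain} with $G=T$ and $G=T^2$, take $w=\zeta(X/\lambda)$, and let $\lambda\to\infty$. We obtain $M'=\int f(T)$ and $\int_0^s\|\nabla T\|^2\le M(s)$. Thus $M$ is continuous and nondecreasing, and
\be\label{e.q}
	\int_0^sq\le2M(s).
\ee
Let $b=\beta(T)$ in $\R^d$ and $b=\int_0^1\beta(T)\,dy$ in the cell. By~\eqref{e.beta}, the Poincar\'e inequality in $y$, and the identity $\int T^2=M-\int f(T)$,
\be\label{e.b}
	\|T-b\|_{L^1}+\|\nabla b\|_{L^1}\le Cq,\qquad \int b\ge\int b^2\ge M-Cq .
\ee
If $R(t)\le R$, then $\beta(T)$ and $b$ are supported in $\{|X|\le R\}$ up to time $t$.

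Our first lemma says that a flame which stays in a ball can do only a limited amount of work. Define
\[
	E(s)=\sup_{s'\le s}\|u(s')\|^2+\nu\int_0^s\|\nabla u\|^2 .
\]

\begin{lem}\label{lem:energy}
Suppose that $R\ge1$ and $R(t)\le R$. Let $t_*=1/\nu$ in the cell and $t_*=t$ in $\R^d$. Then, for all $s\le t$,
\[
	E(s)\le C\|u_0\|^2+C(\rho R+\rho^2t_*)M(s).
\]
\end{lem}

\begin{proof}
Apply~\eqref{e.chain} with $G=\beta$ and with $w=z$ on $\{|X|\le R\}$. Since $\beta(T)\le3T$, we deduce from~\eqref{e.beta} and~\eqref{e.q} that
\[
	\int_0^s\!\!\int\beta(T)\,u\cdot\hat z=\Big[\int z\beta(T)\Big]_0^s+\int_0^s\!\!\int\Big(\partial_z\beta(T)-z\big(\beta'f-\beta''|\nabla T|^2\big)\Big)\le CRM(s).
\]
Next, $\int_0^s\|u\|^2\le t_*E(s)$. In the cell this follows from the Poincar\'e inequality $\|u\|\le\|\nabla u\|$. Therefore
\[
	\int_0^s\!\!\int|T-\beta(T)|\,|u|\le C\big(t_*M(s)E(s)\big)^{1/2}.
\]
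Insert both estimates in~\eqref{e.energy}, take the supremum over earlier times, and use Young's inequality.
\end{proof}

We also need to know that the warm fluid outside the ball does not have an enormous volume. This is the only place where the value $1/3$ matters.

\begin{lem}\label{lem:volume}
There is $t_0$ such that, if $t\ge t_0$, $R\ge1$, and $R(t)\le R$, then $M(t/20)\le CR^n$.
\end{lem}

\begin{proof}
Since $f(T)\le T$, we have $\|T\|^2\le M(s)\le M(0)e^s$. Then~\eqref{e.energy} gives $\|u(s)\|\le C_0e^{s/2}$. The weights $w=\zeta(X/\lambda)^2(1+|X|^2)$, $\lambda\ge1$, satisfy $|\nabla w|\le C\sqrt w$ and $|\Delta w|\le C$. By~\eqref{e.chain}, the function $N=\int wT$ obeys
\[
	N'\le N+CM+C\|u\|N^{1/2},\qquad\text{so that}\qquad (e^{-s}N)'\le C_0\big(1+(e^{-s}N)^{1/2}\big).
\]
Integrating and letting $\lambda\to\infty$, we find $\int|X|^2T(t)\le C_0(1+t)^2e^t$. For every $r>0$ we have $M\le Cr^n+r^{-2}\int|X|^2T$. Optimizing in $r$ and using $n/(n+2)\le3/5$ yields
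\be\label{e.Mupper}
	M(t)\le C_0(1+t)^2e^{3t/5}.
\ee

Let $m_R\le CR^n$ be the volume of $\Omega\cap\{|X|\le R\}$. Outside this set $f(T)\ge\frac23T$, so $M'\ge\frac23(M-m_R)$ on $[0,t]$. If $M(t/20)\ge m_R+1$, then $M(t)\ge e^{19t/30}$. This contradicts~\eqref{e.Mupper} for large $t$.
\end{proof}

Set $\alpha=1$ in the cell and $\alpha=(d+2)/(d+1)$ in $\R^d$. Suppose that $v>0$ and that
\be\label{e.hyp}
	R(t)\le R:=vt^\alpha
\ee
along a sequence $t\to\infty$. To prove the theorems, we must show that $v\ge\kappa c_{\nu,\rho}$ in the cell and $v\ge\kappa\rho^{1/(d+1)}$ in $\R^d$. From now on $t$ is a large member of this sequence, and $C_0$ may also depend on $v$.

For $m\in\{2^jM(0):j\ge0\}$, consider the doubling interval and its length,
\[
	I=\{s\in[0,t/20]:\ m\le M(s)\le2m\},\qquad \tau=|I|.
\]
We call $I$ \emph{long} if $\tau\ge t/(\log t)^2$.

\begin{lem}\label{lem:long}
For large $t$, the long intervals have total length at least $t/30$. On each of them,
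\be\label{e.long}
	\int_Iq\le4m,\qquad \sup_IE\le C\rho Rm,\qquad C^{-1}\tau^n\le m\le CR^n.
\ee
\end{lem}

\begin{proof}
Lemma~\ref{lem:volume} gives $m\le CR^n$, so at most $C_0\log t$ of the intervals are nonempty. They cover $[0,t/20]$, and those that are not long have total length $o(t)$. The first bound in~\eqref{e.long} is~\eqref{e.q}. The second follows from Lemma~\ref{lem:energy}, because $R\to\infty$, $t_*/R\to0$, and $m\ge M(0)>0$.

Finally, choose a time in $I$ at which $q\le4m/\tau$. By~\eqref{e.b} and the Sobolev inequality in $\R^n$,
\[
	m-Cq\le\int b^2\le\int b^{n/(n-1)}\le Cq^{n/(n-1)}.
\]
Since $\tau$ is large, this gives $m\le C(m/\tau)^{n/(n-1)}$, that is, $\tau^n\le Cm$.
\end{proof}

The values of $m$ form a geometric sequence. Consequently, if $\tau_*,m_*>0$ and every long interval satisfies
\be\label{e.sum}
	\tau\le C\tau_*\min\big\{(m/m_*)^{1/4},\,(m_*/m)^{1/2}\big\},\qquad\text{then}\qquad t\le C\tau_*.
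\ee

\subsection{The whole space}\label{sub:space}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Fix a divergence-free $\Phi_0\in C_c^\infty(\R^d)$ that equals $\hat z$ on the unit ball. Let $\Phi=\Phi_0(\cdot/(KR))$ with $K\ge1$. Since $\Phi=\hat z$ on the support of $b$, it follows from~\eqref{e.b} that $\int T\,\Phi\cdot\hat z\ge M-Cq$. Apply~\eqref{e.mom} on a long interval, and move both derivatives in the viscous term onto $\Phi$. By~\eqref{e.long},
\[
	\rho(m\tau-Cm)\le\frac{C\tau}{KR}\,\rho Rm+C(KR)^{d/2}\Big(1+\frac{\nu t}{R^2}\Big)(\rho Rm)^{1/2}.
\]
We take $K$ to be a large absolute constant, so that the first term on the right is at most $\rho m\tau/4$. For large $t$ we have $\nu t\le R^2$, and we conclude that $\rho m\tau^2\le CR^{d+1}$.

Together with $\tau\le Cm^{1/d}$, this gives the hypothesis of~\eqref{e.sum} with $\tau_*=(R^{d+1}/\rho)^{1/(d+2)}$ and $m_*=\tau_*^d$. Hence
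\[
	t\le C\tau_*=C(v^{d+1}/\rho)^{1/(d+2)}\,t,
\]
and so $v\ge\kappa\rho^{1/(d+1)}$.
\end{proof}

\subsection{The cell}\label{sub:cell}

We begin by estimating the force that the plates can exert. This estimate is used again in the channel. For $\delta\in(0,1/4]$, let
\[
	\chi(y)=\min\{1,\ y/\delta,\ (1-y)/\delta\},\qquad\text{so that}\quad\int_0^1\chi=1-\delta\ge\frac34 .
\]
Call $\psi(x,z,s)$ \emph{admissible} on $I$ if $\psi\in L^\infty(I;H^2\cap W^{2,\infty})$, $\psi_t\in L^2(I;H^1)$, and $\psi_x\in L^\infty(I;L^1)$. In the channel we also require $\psi$ to vanish near $z=0$ and $z=H$. We write $\Psi=(-\psi_z,0,\psi_x)$, and $\|\cdot\|_I$ and $\|\cdot\|_\infty$ denote the $L^2$ and $L^\infty$ norms on $\Omega\times I$.

\begin{lem}\label{lem:wall}
Let $\Omega$ be the cell or the channel, let $\psi$ be admissible on $I=[s_0,s_1]$, and let $D=\nu\int_I\|\nabla u\|^2$. Then
\be\label{e.wall}
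	\rho\int_I\!\int T\chi\psi_x\le\frac{\delta D}{\nu}\|\Psi\|_\infty+\Big(\frac{2\nu D}{\delta}\Big)^{1/2}\|\Psi\|_I+\cE,
\ee
where
\[
	\cE=\frac D\nu\|\nabla\Psi\|_\infty+(\nu D)^{1/2}\|\nabla\Psi\|_I+\Big(\frac D\nu\Big)^{1/2}\|\Psi_t\|_I+\sum_{i=0,1}\|u(s_i)\|\,\|\Psi(s_i)\|.
\]
\end{lem}

\begin{proof}
The field $\Phi=\chi\Psi$ is divergence-free and vanishes on the walls. By truncating and mollifying $\psi$ and $\chi$, we may use it in~\eqref{e.mom}. Two terms contain $\chi'$, which has size $1/\delta$ and is supported within $\delta$ of the plates. The no-slip condition gives $\int_0^\delta|u|^2dy\le\delta^2\int_0^\delta|\partial_yu|^2dy$, and similarly at $y=1$. Hence, at each time,
\[
	\int|\chi'|\,|\Psi|\,|u|^2\le\delta\|\Psi\|_\infty\|\nabla u\|^2,\qquad \nu\int|\chi'|\,|\Psi|\,|\nabla u|\le\nu\Big(\frac2\delta\Big)^{1/2}\|\Psi\|\,\|\nabla u\|.
\]
These yield the first two terms in~\eqref{e.wall}. The remaining terms of~\eqref{e.mom} are bounded by $\cE$, since $\|u\|\le\|\nabla u\|$.
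\end{proof}

We now need a bounded field that points upward on the flame and is small in $L^2$. A field of size $R$ is enough when the burnt volume is large, but it is wasteful when the flame occupies a small part of the ball. In that case we use a field that points upward on a tall, thin neighborhood of the flame and returns slowly over a wider region. It is built with the kernel
\be\label{e.phi}
	\phi_\ell(x)=\frac1{2\ell}e^{-|x|/\ell},\qquad |\phi_\ell'|=\frac{\phi_\ell}{\ell},\qquad \ell^2\phi_\ell''=\phi_\ell-\delta_0,
\ee
where $\delta_0$ is the Dirac mass. Convolution with $\phi_\ell$ is always in $x$ alone.

\begin{lem}\label{lem:test}
Let $\Omega=\cS$, let $I$ be a long interval, and let $L=\min\{R,m/\tau\}$. If $t$ is large, there is an admissible $\psi$ such that, for all $\delta\in(0,1/4]$,
\[
	\int_I\!\int T\chi\psi_x\ge\frac{m\tau}4,\qquad\|\Psi\|_\infty\le C,\qquad\sup_I\|\Psi\|\le CL,\qquad\cE\le\frac{\rho m\tau}{20}.
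\]
\end{lem}

\begin{proof}
We write $A\lessapprox B$ if $A\le C_0(\log t)^CB$. Since $R=vt$ and $I$ is long, \eqref{e.long} gives
\be\label{e.sizes}
	t\lessapprox\tau\le t,\qquad t^2\lessapprox m\lessapprox t^2,\qquad D+\sup_I\|u\|^2\lessapprox t^3 .
\ee
In both cases below we shall check that
\be\label{e.lower}
	\|\nabla\Psi\|_\infty\lessapprox t^{-1},\qquad\|\nabla\Psi\|_I\lessapprox t^{1/2},\qquad\|\Psi_t\|_I\lessapprox t .
\ee
As $L\lessapprox t$, this implies $\cE\lessapprox t^{5/2}$. Since $t^3\lessapprox\rho m\tau$, the bound on $\cE$ follows.

{\bf Case one: $L=R$.} Take $\psi=x\,\zeta(X/R)$. Then $\|\Psi\|_\infty\le C$, $\|\Psi\|\le CR$, and~\eqref{e.lower} is clear. Since $\psi_x=1$ on the support of $b$, \eqref{e.b} gives $\int T\chi\psi_x\ge\frac34M-Cq$. The integral of this over $I$ is at least $\frac34m\tau-Cm\ge\frac14m\tau$.

{\bf Case two: $L=m/\tau$.} Let $r=\varepsilon\tau$ and $\ell=100m/r$, where $\varepsilon$ is a small absolute constant. Since $\tau^2\le Cm$, we have $\ell\ge r\ge1$ for small $\varepsilon$ and large $t$. Let an overline denote the average in $y$, and define
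\[
	k(x,z)=\frac1{r^2}\sech\frac xr\,\sech\frac z\ell,\qquad h=k*\overline T,\qquad g=\frac h{1+h},\qquad\psi=-\ell^2\phi_\ell'*g .
\]
By~\eqref{e.phi}, $\psi_x=g-\phi_\ell*g$.

We first bound the force from below. Because $\int\sech=\pi$ and $M\le2m$,
\[
	\phi_\ell*g\le\frac1{2\ell}\int_\R h\,dx\le\frac{\pi M}{2\ell r}\le\frac\pi{100}.
\]
Let $T_r\in[0,1]$ be the convolution of $\overline T$ with the probability density $(\pi r)^{-2}\sech(x/r)\sech(z/r)$. As $\ell\ge r$, we have $h\ge T_r$, and so $g\ge T_r/2$. Moreover, \eqref{e.b} gives
\[
	\|T_r-b\|_{L^1}\le\|\overline T-b\|_{L^1}+Cr\|\nabla b\|_{L^1}\le Crq .
\]
Using $|TT_r-b^2|\le|T-b|+|T_r-b|$ and~\eqref{e.b} again, we find
\[
	\int T\chi\psi_x\ge\frac12\int\chi b^2-Crq-\frac\pi{100}M\ge\frac M3-Crq,
\]
where $C$ does not depend on $\varepsilon$. The integral over $I$ is at least $(\frac13-4C\varepsilon)m\tau$. We fix $\varepsilon$ so that this is at least $m\tau/4$.

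We turn to the size of $\Psi$. Each derivative of $\sech$ is bounded by a multiple of $\sech$. Hence $|\partial_x^i\partial_z^jh|\le Cr^{-i}\ell^{-j}h$ and $|\partial_x^i\partial_z^jg|\le Cr^{-i}\ell^{-j}g$ for $i+j\le2$. With~\eqref{e.phi}, this gives
\[
	|\Psi|+r|\nabla\Psi|\le C(g+\phi_\ell*g).
\]
Since $0\le g\le1$ and $\|g\|^2\le\int h=\pi^2M\ell/r\le C(m/\tau)^2$, we obtain $\|\Psi\|_\infty\le C$, $\|\Psi\|\le CL$, and the first two bounds in~\eqref{e.lower}.

Finally, averaging the temperature equation in $y$ gives $\overline T_t=\nabla_X\cdot J+\overline{f(T)}$, with $|J|\le\overline{|\nabla T|}+\overline{|u|}$. Therefore
\[
	|g_t|+\ell|g_{zt}|\le C\big(|h_t|+\ell|h_{zt}|\big)\le C\,k*\big(r^{-1}|J|+\overline{f(T)}\big).
\]
As $\|k\|_{L^1}=\pi^2\ell/r\lessapprox1$, it follows that
\[
	\|\Psi_t\|\le C\big(\|g_t\|+\ell\|g_{zt}\|\big)\lessapprox r^{-1}\|u\|+q^{1/2}.
\]
By~\eqref{e.long} and~\eqref{e.sizes}, $\|\Psi_t\|_I\lessapprox t^{-1}D^{1/2}+m^{1/2}\lessapprox t$. These bounds also show that $\psi$ is admissible.
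\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
On a long interval $D\le C\rho Rm$, so Lemmas~\ref{lem:wall} and~\ref{lem:test} give
\[
	\frac{\rho m\tau}5\le C\frac\delta\nu\,\rho Rm+C\Big(\frac\nu\delta\,\rho Rm\tau\Big)^{1/2}L .
\]
Choose $\delta=\min\{1/4,\ \varepsilon'\nu\tau/R\}$, with $\varepsilon'$ a small absolute constant, so that the first term on the right is absorbed. We arrive at
\be\label{e.main}
	\rho m\tau\le C\Big(\nu+\frac R\tau\Big)R\,\min\Big\{R,\frac m\tau\Big\}^2 .
\ee

Let $\tau_*=R/c_{\nu,\rho}$ and $m_*=R^2/c_{\nu,\rho}$, and write $\tau=\sigma\tau_*$ and $m=\mu m_*$. Since $\nu c_{\nu,\rho}^2\le\rho$ and $c_{\nu,\rho}^3\le\rho$, the inequality~\eqref{e.main} implies $\mu\sigma^2\le C(1+\sigma)\min\{1,\mu/\sigma\}^2$. Thus
\[
	\mu\sigma^2\le C(1+\sigma)\qquad\text{and}\qquad\sigma^4\le C\mu(1+\sigma).
\]
Multiplying these shows that $\sigma\le C$. They then give $\sigma\le C\min\{\mu^{1/4},\mu^{-1/2}\}$. By~\eqref{e.sum}, $t\le C\tau_*=Cvt/c_{\nu,\rho}$, and so $v\ge\kappa c_{\nu,\rho}$.
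\end{proof}

\section{Proof of Theorem~\ref{thm:channel}}\label{sec:Channel}

In this section $\Omega=\cC_H$, and we may assume that $V<\infty$. The hypotheses give
\be\label{e.H}
	H\ge1,\qquad H^3\ge\rho/\nu,\qquad\nu H\ge\rho^{1/3}\ge1 .
\ee
A front is present at all times, so no doubling argument is needed. We bound the dissipation in terms of $V$ in \S\,\ref{sub:diss}. In \S\,\ref{sub:front} we apply Lemma~\ref{lem:wall} to a field that runs forward along the top of the front and backward along its bottom. Whenever we use~\eqref{e.chain} with a weight that does not decay in $x$, we multiply the weight by $\zeta(x/\lambda)$ and let $\lambda\to\infty$. The resulting errors vanish because the derivative of this cutoff tends to zero in $L^2$.

\subsection{The dissipation}\label{sub:diss}

An overline now denotes the average over the cross-section. Let $b=\overline{\beta(T)}$, which is a function of $x$ and time. By~\eqref{e.beta} and the Poincar\'e inequality,
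\be\label{e.bc}
	\|\beta(T)-b\|_{L^1(\Omega)}\le CHq,\qquad 1\le\|b_x\|_{L^1(\R)}\le Cq/H .
\ee
The lower bound holds for almost every time because $b$ connects $1$ to $0$.

\begin{lem}\label{lem:diss}
We have $V\ge1/C$. Moreover, there is a sequence $t\to\infty$ along which
\be\label{e.good}
	q(t)\le CVH,\qquad\int_0^tq\le CVHt,\qquad\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le C\rho H^2Vt .
\ee
\end{lem}

\begin{proof}
Let $F=\int f(T)$. Taking $G=f$ and $w=1$ in~\eqref{e.chain} gives $2\int_0^s\|\nabla T\|^2\le F(s)+\int_0^sF$. Averaging over $s\in[t'-1,t']$, we find
\[
	\int_0^{t'-1}q\le2\int_0^{t'}F .
\]
Since $q\ge H/C$ by~\eqref{e.bc}, it follows that $V\ge1/C$. There are arbitrarily large $t'$ with $\int_0^{t'}F\le2VHt'$. For each of them, some $t\in[t'/2,t'-1]$ satisfies the first two bounds in~\eqref{e.good}. Below, $O(1)$ denotes quantities that stay bounded along this sequence.

To estimate the work in~\eqref{e.energy}, write $T=\beta(T)+\gamma(T)$, where $|\gamma|\le Cf$. Use~\eqref{e.chain} with $G=\beta$ and $w=z-H/2$. As $w$ has mean zero over the cross-section, \eqref{e.bc} shows that $|\int w\beta(T)|\le CH^2q(t)=O(1)$ at time $t$. At time zero this term is finite. Hence
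\[
	\int_0^t\!\!\int\beta(T)\,u\cdot\hat z\le CH\int_0^tq+O(1).
\]
Next, let $\xi(z)=\min\{1,Hz,H(H-z)\}$, and use~\eqref{e.chain} with $G=\gamma$ and $w=\int_0^z\xi$. We have $0\le w\le H$. Since $\xi$ vanishes at $z=0$ and $z=H$, we also have $|\int\xi\,\partial_z\gamma(T)|=|\int\xi'\gamma(T)|\le CHq$. Hence
\[
	\int_0^t\!\!\int\xi\gamma(T)\,u\cdot\hat z\le CH\int_0^tq+O(1).
\]
The function $1-\xi$ is supported within $1/H$ of the top and bottom walls. The Poincar\'e inequality in these layers and~\eqref{e.H} give
\[
	\rho\int(1-\xi)|\gamma(T)|\,|u|\le\frac{C\rho}Hq^{1/2}\|\nabla u\|\le\frac\nu2\|\nabla u\|^2+\frac{C\rho^2}{\nu H^2}\,q\le\frac\nu2\|\nabla u\|^2+C\rho Hq .
\]
Inserting these three estimates in~\eqref{e.energy} proves the last bound in~\eqref{e.good} for large $t$.
\end{proof}

\subsection{The force on the front}\label{sub:front}

Fix a large $t$ from Lemma~\ref{lem:diss} and let $I=[0,t]$. Let $\ell=KVH$, where $K$ is a large absolute constant; in particular $\ell\ge H$. With the kernel~\eqref{e.phi}, define
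\[
	\theta=\phi_H*\overline T,\qquad h=\phi_\ell*\theta,\qquad a=-\ell h_x,\qquad\psi=H\,a(x,s)\,\eta(z/H),
\]
where $\eta\in C_c^\infty(0,1)$ is a fixed nonnegative function with integral one. By~\eqref{e.phi}, $\theta=h+\ell a_x$. An integration by parts then gives
\be\label{e.A}
	A:=\int_\R\theta a_x\,dx=\ell^{-1}\|a\|_{L^2(\R)}^2+\ell\|a_x\|_{L^2(\R)}^2 .
\ee
Because $A$ is a sum of squares, we need not know whether the front is connected or monotone. We also have
\be\label{e.Aupper}
	A=\ell\int\theta_xh_x\,dx\le\ell\|\theta_x\|_{L^2(\R)}^2\le\ell q/H .
\ee
Let $\Lambda$ be the time average of $A$ over $I$.

\begin{lem}\label{lem:force}
If $K$ is large enough, then $\Lambda\ge1/64$ and, for all $\delta\in(0,1/4]$,
\[
	\int_I\!\int T\chi\psi_x\ge\frac12H^2t\Lambda .
\]
\end{lem}

\begin{proof}
The constants $C$ in this proof do not depend on $K$. Since $\|b-\phi_H*b\|_{L^1(\R)}\le H\|b_x\|_{L^1(\R)}$, we deduce from~\eqref{e.beta} and~\eqref{e.bc} that
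\be\label{e.theta}
	\|T-\theta\|_{L^1(\Omega)}\le CHq,\qquad\text{and hence}\qquad\int_\R f(\theta)\,dx\le Cq .
\ee
The function $h$ connects $1$ to $0$, and $|h_x|=|\phi_\ell'*(\theta-\frac12)|\le1/(2\ell)$. Therefore $f(h)\ge3/16$ on some interval of length $\ell$. Integrate the inequality $f(h)\le f(\theta)+\ell|a_x|$ over this interval. By~\eqref{e.A} and~\eqref{e.theta},
\[
	\frac3{16}\le\frac{Cq}\ell+A^{1/2}.
\]
The time average of $q/\ell$ is at most $C/K$ by~\eqref{e.good}. Thus $\Lambda^{1/2}\ge1/8$ when $K$ is large.

Since $|a_x|\le1/\ell$, we have $|\psi_x|\le CH/\ell$. Replacing $T$ by $\theta$ with the help of~\eqref{e.theta} gives
\[
	\int T\chi\psi_x\ge H^2\Big(\frac34A-\frac{Cq}\ell\Big).
\]
The claim follows by integrating in time and increasing $K$.
\end{proof}

We now fix $K$ and estimate $\Psi=(-a\eta',\,0,\,Ha_x\eta)$.

\begin{lem}\label{lem:size}
The function $\psi$ is admissible, $\|\Psi(0)\|+\|\Psi(t)\|=O(1)$, and
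\[
	\|\Psi\|_\infty+H\|\nabla\Psi\|_\infty\le C,\qquad\|\Psi\|_I^2+\|\nabla\Psi\|_I^2\le CH^2Vt\Lambda,\qquad\|\Psi_t\|_I\le C(VHt)^{1/2}+\frac CH\|u\|_I .
\]
\end{lem}

\begin{proof}
We have $|a|\le1$ and $|a_x|\le1/\ell$. Also $a_{xx}=(\theta_x-h_x)/\ell$, so $|a_{xx}|\le1/(\ell H)$ and $\|a_{xx}\|_{L^2(\R)}^2\le4q/(H\ell^2)$. Since $\ell\ge H\ge1$, this proves the $L^\infty$ bounds. With~\eqref{e.A}, it also gives
\[
	\|\Psi\|^2\le CH\ell A,\qquad\|\nabla\Psi\|^2\le CH\ell A+Cq .
\]
Integrating in time and using~\eqref{e.good} and $\Lambda\ge1/64$ proves the second claim. At time $t$, \eqref{e.Aupper} and~\eqref{e.good} show that $A=O(1)$. At time zero $A$ is finite, because $T_0-T_\infty\in L^1$.

Averaging the temperature equation gives $\overline T_t=J_x+\overline{f(T)}$, with $|J|\le\overline{|\nabla T|}+\overline{|u|}$. Therefore
\[
	a_t=-\ell\phi_\ell'*\phi_H*\big(J_x+\overline{f(T)}\big).
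\]
The Fourier symbol of $\phi_\ell$ is $(1+\ell^2\omega^2)^{-1}$. Hence the operators $\ell\phi_\ell'*$, $\ell^2\partial_x\phi_\ell'*$, $\phi_H*$, and $H\phi_H'*$ have norm at most one on $L^2(\R)$. It follows that
\[
	\|a_t\|_{L^2(\R)}+H\|a_{xt}\|_{L^2(\R)}\le2\Big(\ell^{-1}\|J\|_{L^2(\R)}+\|\overline{f(T)}\|_{L^2(\R)}\Big)\le CH^{-1/2}\big(q^{1/2}+H^{-1}\|u\|\big).
\]
Thus $\|\Psi_t\|\le C(q^{1/2}+H^{-1}\|u\|)$, and the last claim follows from~\eqref{e.good}. Admissibility follows from these bounds and from $\overline T-\one_{\{x<0\}}\in L^\infty(I;L^1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
Apply Lemma~\ref{lem:wall} on $I=[0,t]$. By~\eqref{e.good}, $D\le C\rho H^2Vt$, and the terms at the endpoints of $I$ are $O(t^{1/2})$. Recall also that $\|u\|_I^2\le D/\nu$. We insert Lemmas~\ref{lem:force} and~\ref{lem:size} and divide by $\rho H^2t$ to obtain
\be\label{e.final}
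	\Lambda\le C\left[\frac{\delta V}\nu+V\Big(\frac{\nu\Lambda}{\rho\delta}\Big)^{1/2}+\frac V{\nu H}+\frac V{(\rho\nu H)^{1/2}}\right]+o(1).
\ee
By~\eqref{e.H}, each of the last two terms in the bracket is at most $V/\rho^{1/3}$. Use Young's inequality on the second term, and choose $\delta=\min\{1/4,\ \varepsilon\nu/V\}$ with $\varepsilon$ a small absolute constant. Since $\Lambda\ge1/64$, letting $t\to\infty$ yields
\[
	1\le C\left[\frac{\nu V^2+V^3}\rho+\frac V{\rho^{1/3}}\right].
\]
This is impossible if $V/c_{\nu,\rho}$ is smaller than a suitable absolute constant.
\end{proof}

\section{Discussion}\label{sec:Discussion}

We have shown that the lower bound $\rho^{1/3}$, found in~\cite{BH} for the Burgers model, holds for the three-dimensional reactive Boussinesq system in a Hele-Shaw cell and in tall horizontal channels. Here the exponent comes from balancing buoyancy against the largest drag that a no-slip wall can exert, which is why the bound persists as $\nu\to0$. In the whole space, the same comparison of momentum and energy forces the flame to accelerate.

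Several questions remain. The first is whether $\rho^{1/3}$ is attained. The formal computation in Section~\ref{sec:Results} gives this order for a flat flame with fully turbulent drag. With laminar drag it gives $(\rho/\nu)^{1/2}$, and square-root growth has been seen in simulations of horizontal layers~\cite{MP}. An upper bound of order $\rho^{1/3}$ on the minimal speed would therefore seem to require solutions with turbulent drag, and it may be false.

The second question concerns a channel whose cross-section stays fixed as $\rho\to\infty$. The obstruction is the term $V/(\nu H)$ in~\eqref{e.final}. It represents momentum that eddies carry between the top and the bottom of the channel, and we do not know how to exclude such eddies.

Finally, we do not claim that the exponents in Theorem~\ref{thm:space} are optimal. A bubble in free fall would have $R(t)\sim\rho t^2$. The bound $\rho m\tau^2\le CR^{d+1}$ from \S\,\ref{sub:space} gives this rate if the flame fills a fixed fraction of the ball of radius $R(t)$ and doubles in a time comparable to $t$. Proving that it does would require showing that the flow wrinkles the flame.

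\end{document}
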